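\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\g{\gamma}
\def\a{\alpha}
\def\eps{\varepsilon}
\def\RE{\mathbb{R}}
\def\CA{\mathcal{A}}
\def\CT{\mathcal{T}}
\def\CF{\mathcal{F}}
\def\fine{\hfill$\diamondsuit$\medskip}

\begin{document}

\title[Stable laws in inelastic Kac particle systems]{Lifetime of the stable equilibria and self--similar regimes in inelastic Kac particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inelastic Kac equation and the Boltzmann equation for Maxwell molecules have equilibria and self--similar solutions of infinite energy, built from stable laws. This paper determines which of them occur in the underlying system of $N$ particles, and when. At times of order $\log N$, beyond the range of the classical mean--field estimates, the rescaled empirical measure is shown to be a mixture of stable laws. Its index is given by a variational formula in the initial speeds. In particular, the stable equilibrium of the inelastic Kac model lasts until the time $\log N/(2\log2-1)$, whatever the inelasticity, and then disappears with a Gaussian cutoff profile. A gas set in motion by one particle runs through the whole family of self--similar solutions, in increasing order of the index. For three--dimensional Maxwell molecules with any restitution coefficient, every nontrivial configuration reaches the homogeneous cooling state by an explicit optimal time, and propagation of chaos holds uniformly in time in self--similar variables.
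\end{abstract}

\maketitle

\section{Introduction}

We study the particle systems behind two Boltzmann--like equations. There are $N$ particles with velocities $V_1(t),\dots,V_N(t)$ in $\RE^d$. Each unordered pair collides at rate $1/(N-1)$, according to one of the following rules, with fresh randomness at every collision.

\smallskip
(K) \emph{Inelastic Kac model} \cite{Kac,PT}. Here $d=1$, $p\ge0$, $\theta$ is uniform on $[0,2\pi)$, and
\[
(v,w)\mapsto(Av-Bw,\;Bv+Aw),\qquad A=\cos\theta|\cos\theta|^p,\quad B=\sin\theta|\sin\theta|^p .
\]

(M) \emph{Maxwell molecules with constant cross--section} \cite{BCG0}. Here $d=3$, $b\in[1/2,1]$, $O$ is a Haar distributed orthogonal matrix, and
\[
(v,w)\mapsto(Av+Bw,\;Bv+Aw),\qquad B=\tfrac b2(\mathrm{Id}-O),\quad A=\mathrm{Id}-B .
\]
This is the usual collision rule with restitution coefficient $2b-1\in[0,1]$, since $O(v-w)$ is uniform on the sphere of radius $|v-w|$.

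\smallskip
The cases $p=0$ and $b=1$ are elastic. For fixed $t$ and chaotic initial data, the empirical measure $\mu^N_t=N^{-1}\sum_i\delta_{V_i(t)}$ converges to a law $f_t$ whose Fourier transform solves
\begin{equation}\label{eq}
\partial_t\phi(\xi,t)=E\big[\phi(A^{T}\xi,t)\,\phi(B^{T}\xi,t)\big]-\phi(\xi,t).
\end{equation}

The long--time behaviour of (\ref{eq}) is well understood. For (K), the symmetric stable laws of index $2/(1+p)$ are equilibria \cite{PT}. Bassetti, Ladelli and Regazzini \cite{BLR} estimated the speed of approach to them, and their domain of attraction is characterized in \cite{GR}. For (M), the analogous equilibria are studied in \cite{BLM}. Both equations also have a one--parameter family of self--similar solutions \cite{BC2,BC3,BCG,CK,BL}. At most one member of the family has finite energy. In the inelastic case it is the homogeneous cooling state of Ernst and Brito \cite{EB}, whose attractivity was proved in \cite{BC3,BCT}.

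These results do not say what a gas does. A finite system has finite energy, and if it is inelastic it eventually comes to rest in its own frame. One may therefore doubt that the infinite--energy solutions describe any gas, and one may ask whether the cooling state remains correct for arbitrarily long times. We answer both questions.

The rest of this section collects the probabilistic background. The new results are stated in Section \ref{s2}. Section \ref{s3} contains a limit theorem for weighted sums, and Section \ref{s4} contains estimates for the particle system. The theorems are deduced from them in the Appendix. The letters $c,C$ denote positive constants independent of $N$.

\subsection{Tree representation of the solutions}
For a unit vector $\omega$, the law of $(|A\omega|,|B\omega|)$ does not depend on $\omega$ and is unchanged by transposition of $A$ and $B$. Set
\[
S(\g)=E\big(|A\omega|^\g+|B\omega|^\g\big)-1,\qquad z(\g)=-S'(\g),\qquad I(\g)=S(\g)+\g z(\g).
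\]
In (M), $|B\omega|^2=b^2U$ and $|A\omega|^2=1-b(2-b)U$, with $U$ uniform on $[0,1]$. Hence, in (K) and (M) respectively,
\[
1+S(\g)=\frac{2\,\Gamma\big(\frac{(1+p)\g+1}2\big)}{\sqrt\pi\,\Gamma\big(\frac{(1+p)\g}2+1\big)},\qquad
1+S(\g)=\frac2{\g+2}\Big(b^\g+\frac{1-(1-b)^{\g+2}}{b(2-b)}\Big).
\]
The functions $S$ and $I$ decrease strictly from $1$ to $-1$ on $[0,+\infty)$, and $S$ is strictly convex. Let $\a$ be the zero of $S$ and $\g_*>\a$ the zero of $I$. Then $S(\g)/\g$ decreases on $(0,\g_*)$ and increases afterwards. The set of \emph{admissible indices} is
\[
\CA=(0,2]\cap(0,\g_*).
\]

In (K), $\a=2/(1+p)$. Since $S(2\a)=-1/4$ and $S(3\a)=-3/8$, one has $2\a<\g_*<3\a$, so that $\g_*>2$ whenever $p\le1$. In (M) one always has $\g_*>2$, because, with $x=b(1-b)\le1/4$,
\[
3\big(S(4)-2S(2)\big)=-1+2x+2x^2+(1-b)^2<0 .
\]

Start with one individual labelled $\xi\ne0$. Let every individual split at rate one, a label $\xi'$ giving rise to the labels $A^T\xi'$ and $B^T\xi'$. Write $\CT_t$ for the population at time $t$, $(\CF_t)$ for the natural filtration and $\xi_\pi$ for the label of $\pi$. The law of the weights $\beta_\pi=|\xi_\pi|/|\xi|$ does not depend on $\xi$. We use three standard facts \cite{McK,BLR,Big}.

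\smallskip
($F_1$) \emph{The solution of {\rm(\ref{eq})} is $\phi(\xi,t)=E\prod_{\pi\in\CT_t}\phi(\xi_\pi,0)$. In {\rm(K)}, symmetrizing $f_0$ changes $f_t$ by at most $e^{-t}$ in total variation.}

\smallskip
($F_2$) \emph{For nonnegative $g$,
\[
E\sum_{\pi\in\CT_t}\beta_\pi^\g\, g(\log\beta_\pi)=e^{tS(\g)}E_\g\, g(\zeta_t),
\]
and likewise for functionals of the ancestral line. Under $P_\g$, $\zeta$ is a compound Poisson process with $E_\g e^{i\eta\zeta_t}=e^{t(S(\g+i\eta)-S(\g))}$. In particular, $E_\g\zeta_t=-tz(\g)$.}

\smallskip
($F_3$) \emph{Let $J\subset\CA$ be compact and take $q\in(1,2]$ with $q\max J<\g_*$, so that
\begin{equation}\label{gap}
\min_{\g\in J}\big(qS(\g)-S(q\g)\big)>0 .
\end{equation}
The martingales $W_\g(t)=e^{-tS(\g)}\sum_{\pi\in\CT_t}\beta_\pi^\g$ converge in $L^q$, uniformly in $\g\in J$. The limits $W_\g$ are a.s.\ positive, have mean one and depend continuously on $\g$ in $L^1$.}

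\subsection{Mixtures of stable laws}
For a probability $\rho$ with compact support in $\CA$, define the law $F_\rho$ by
\[
\hat F_\rho(\xi)=E\exp\Big\{-\int W_\g\,|\xi|^\g\,\rho(d\g)\Big\},
\]
and write $F_\g$ when $\rho=\delta_\g$. The functions $\hat F_\g(e^{tS(\g)/\g}\xi)$ are the self--similar solutions mentioned above. Since $1-\hat F_\g(\xi)\sim|\xi|^\g$ at the origin, $F_\g$ has infinite energy for $\g<2$.

The law $F_\a$ is an equilibrium. In (K) it is the stable law, because $W_\a=1$. When $\g_*>2$, the law $F_2$ is the cooling state, or the Maxwellian in the elastic case.

Weak convergence is metrized by $D(\mu,\nu)=\int|\hat\mu-\hat\nu|\,dn$, where $n$ is the standard Gaussian measure. If $X$ has law $\mu$, then $\mu[a,u]$ denotes the law of $(X-u)/a$.

\section{Statement of the new results}\label{s2}

Define a continuous nondecreasing function $\g^\circ$ on $[0,+\infty]$ by
\[
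\g^\circ(\tau)=0\quad(\tau\le1),\qquad \g^\circ(\tau)=\min\{2,\,I^{-1}(1/\tau)\}\quad(\tau>1).
\]
For each $N$, fix a deterministic initial configuration and a time $t=t_N$. In (M) the dynamics commutes with translations, and we choose the frame so that $0$ is a median of each coordinate of the initial velocities. Let $r_1\ge\dots\ge r_N$ be the initial speeds, and put
\[
\sigma_k=r_k\inf_{0<\g\le2}\Big(\frac kN e^{tS(\g)}\Big)^{1/\g},\qquad\sigma=\max_k\sigma_k,\qquad
\g_k=\g^\circ\Big(\frac t{\log(N/k)}\Big).
\]
When $\g_k>0$, the infimum is attained at $\g_k$. One may think of $\sigma_k$ as the speed that the $k$ fastest particles have communicated to the gas by time $t$. Their influence at the dominant scale $\sigma$ is measured by
\[
\Pi_k=\inf_{0<\g\le2}\frac kN\Big(\frac{r_k}\sigma\Big)^{\g}e^{tS(\g)}.
\]
The main theorem says that the ranks with non--negligible influence dictate the shape of the velocity distribution.

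\begin{theorem}\label{T1}
Let $J\subset\CA$ be compact, $\delta>0$ and $c\log N\le t\le C\log N$. Suppose that $\sigma>0$, and that $\Pi_k\le N^{-\delta}$ for every $k$ with $\g_k\notin J$. Then there are vectors $u_N$, equal to $0$ in {\rm(K)}, random scales $a_N>0$ and random probabilities $\rho_N$ on $J$ such that, in probability,
\[
D\big(\mu^N_t[a_N,u_N],\,F_{\rho_N}\big)\to0,\qquad \frac{\log(a_N/\sigma)}{\log N}\to0 .
\]
\end{theorem}

No chaos, symmetry or moment condition is imposed. If $\g_*>2$ and $t\ge(1+\eps)\log N$, the assumption on $\Pi_k$ is empty for $J=[\g^\circ(1+\eps),2]$. By the Markov property, the upper bound on $t$ is then unnecessary for the first conclusion. Thus, after the time $(1+\eps)\log N$, the laws $F_\rho$ are the only shapes that such a gas can display.

\subsection{Relaxation to the cooling state}
Call a configuration \emph{trivial} if all velocities vanish, in (K), or are equal, in (M). Write $\tilde\mu$ for $\mu$ centred at its mean, in (M) only, and dilated to unit energy. If this is impossible, put $\tilde\mu=\delta_0$.

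\begin{theorem}\label{T2}
Assume $\g_*>2$, which holds in {\rm(M)} for every restitution coefficient. Put $\tau_2=1/I(2)$.

{\rm(a)} $E\inf_{a,u}D(\mu^N_t[a,u],F_2)\to0$, uniformly over nontrivial initial configurations and over $t\ge\tau_2\log N$. This is false with any smaller constant in place of $\tau_2$.

{\rm(b)} For $\delta>0$, $E\,D(\tilde\mu^N_t,\tilde F_2)\to0$, uniformly over nontrivial initial configurations and over $t\ge(\tau_2+\delta)\log N$.

{\rm(c)} Let the initial velocities be independent, with a common law $f_0$ that is not a point mass and has a finite moment of some order greater than $2$. Then
\[
\lim_{N\to\infty}\ \sup_{t\ge0}\ E\,D(\tilde\mu^N_t,\tilde f_t)=0 .
\]
\end{theorem}

\subsection{Occurrence of the infinite--energy solutions}

\begin{theorem}\label{T3}
Let $t=\tau\log N$. In each of the following cases, $\mu^N_t[a_N,u_N]\to F_\g$ in probability, for suitable random $a_N$ and $u_N$, and $\log a_N/\log N\to\lambda$ in probability.

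{\rm(a)} One particle has speed $1$, the others are at rest, and $\tau>1$. Here
\[
\g=\g^\circ(\tau),\qquad\lambda=\frac{\tau S(\g)-1}{\g}.
\]

{\rm(b)} The initial velocities are independent copies of $X$, with $P(|X|>x)\sim c_0x^{-\g_0}$ for some $c_0>0$ and $\g_0\in\CA\setminus\{2\}$, and $\tau>0$. Here
\[
\g=\max\{\g_0,\g^\circ(\tau)\},\qquad\lambda=\frac1{\g_0}+\frac{\tau S(\g)-1}{\g}.
\]
\end{theorem}

In (a), the index covers all of $\CA$ as $\tau$ increases. Every solution of the self--similar family is therefore produced by a single fast particle. For the elastic gas in three dimensions, $\tau_2=2$, and the Bobylev--Cercignani solution seen at time $\tau\log N$ is given by
\[
\frac{\g}{\g+2}=\sqrt{\frac{\tau-1}{2\tau}}\qquad(1<\tau\le2).
\]
In (b), the index predicted by the kinetic equation is correct up to the time $\log N/I(\g_0)$, and is wrong afterwards.

\subsection{Lifetime of the stable equilibrium}
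For the equilibria studied in \cite{PT,BLR} the transition can be resolved without rescaling. Let $\Lambda$ be a compound Poisson process of rate one, whose jumps are distributed as minus the logarithm of a Beta$(3/2,1/2)$ variable. The first two moments of a jump are
\[
\mathfrak m=2\log2-1,\qquad\varsigma^2=\pi^2/3-3+\mathfrak m^2 .
\]

\begin{theorem}\label{T4}
Consider {\rm(K)} with $p>0$. Let the initial velocities be independent, with a common characteristic function $\phi_0$ such that $1-\mathrm{Re}\,\phi_0(\xi)\sim a_0|\xi|^\a$ as $\xi\to0$. For any $t=t_N\to\infty$, the $D$--distance between $\mu^N_t$ and the law with characteristic function
\[
\exp\{-a_0\,\vartheta_N|\xi|^\a\},\qquad\vartheta_N=P(\Lambda_t\le\log N),
\]
tends to zero in probability. In particular, if $t=\mathfrak m^{-1}\log N+x\sqrt{\log N}$, then $\vartheta_N\to\mathcal N(-x\,\mathfrak m^{3/2}/\varsigma)$, where $\mathcal N$ is the standard normal distribution function.
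\end{theorem}

Neither the lifetime nor the profile depends on $p$. Theorem \ref{T3}(b), with $\g_0=\a$, describes what follows the collapse.

\subsection{Comparison with earlier work}
The recollision estimate of \cite{GM} justifies (\ref{eq}) up to a small multiple of $\log N$. Uniform--in--time propagation of chaos is known for elastic collisions and finite energy \cite{MM,CF2}. For inelastic collisions, \cite{MMW,CF1} give estimates in the original variables. These do not identify the shape of a gas whose temperature tends to zero. That finite systems can lose the heavy--tailed equilibria of their kinetic equation was observed, through moments, for wealth models in \cite{Cor}.

The entropic time and the Gaussian profile in Theorem \ref{T4} have close relatives in repeated averages \cite{CDSZ} and in conservative exchange models \cite{CQS}. The splitting into heavy and light pieces in its proof is taken from there. A branching random walk is used in \cite{JM} to locate the total variation cutoff of the elastic Kac walk. These works measure a distance from stationarity. To our knowledge, the intermediate shapes in Theorems \ref{T1} and \ref{T3} have not been identified before.

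Our results have three limits. Collision rates are independent of the velocities. No rate of convergence is given. Finally, when $\g_*\le2$, the critical index $\g_*$ of \cite{BKM} is not covered; it is not reached in Theorem \ref{T3}, which holds for every $p$.

\section{Limit theorems for weighted sums along trees}\label{s3}

In this section $J$ is a compact subset of $\CA$, $q$ is as in ($F_3$), and all estimates are uniform in $\g\in J$. For measurable $\psi$, put
\[
Z_T\psi(\xi)=\sum_{\pi\in\CT_T}\psi(\xi_\pi),\qquad P_T\psi=E\,Z_T\psi .
\]

\begin{lemma}\label{L1}
If $|P_t\psi(\xi)|\le|\xi|^\g e^{\lambda t}$ for all $t$ and $\xi$, then, for $0\le L\le T$,
\[
E\big|Z_T\psi-E(Z_T\psi|\CF_L)\big|^q\le C|\xi|^{q\g}\int_L^Te^{uS(q\g)+q(T-u)\lambda}\,du .
\]
\end{lemma}

{\it Proof.} The martingale $E(Z_T\psi|\CF_u)=\sum_{\pi\in\CT_u}P_{T-u}\psi(\xi_\pi)$ has finite variation. When $\pi$ splits, it jumps by at most $3|\xi_\pi|^\g e^{(T-u)\lambda}$. Since $q\le2$, the Burkholder--Davis--Gundy inequality bounds the left--hand side by a multiple of the expected sum of the $q$--th powers of the jumps. Now apply ($F_2$). \fine

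\begin{lemma}\label{L2}
If $|\psi(\xi)|\le|\xi|^\g$ and $\psi$ has mean zero on every sphere centred at the origin, then $E|Z_T\psi(\xi)|\le C|\xi|^\g e^{T(S(\g)-c)}$.
\end{lemma}

{\it Proof.} By Lemma \ref{L1} with $L=0$, and (\ref{gap}), it suffices to prove this bound for $|P_T\psi|$. In (K) the sign of a label is uniform after one splitting, so $P_T\psi=e^{-T}\psi$.

In (M), set $\chi=\psi/|\cdot|^\g$. Then $P_T\psi(\xi)=|\xi|^\g e^{TS(\g)}E\chi(\Xi_T)$, where $\Xi$ starts at $\xi$ and jumps at rate $1+S(\g)$ with kernel
\[
K\chi(\xi)=\frac{E\big[|A^T\xi|^\g\chi(A^T\xi)+|B^T\xi|^\g\chi(B^T\xi)\big]}{(1+S(\g))\,|\xi|^\g}.
\]
This kernel commutes with rotations and dilations.

For $|\omega|=1$, $B^T\omega$ is distributed as $b(\omega\cdot n)n$, where $n$ has density $(\omega\cdot n)_+/\pi$ on the unit sphere. The map $(n_1,n_2)\mapsto b^2(\omega\cdot n_1)(n_1\cdot n_2)n_2$ is a submersion where $n_2=\omega$ and $\omega\cdot n_1=1/\sqrt2$. So $K^2(\omega,\cdot)$ dominates a multiple of Lebesgue measure near $b^2\omega/2$.

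Iterating, for $m$ large enough, $K^{2m}(\omega,\cdot)$ dominates a lower semicontinuous density that is positive on the whole sphere of radius $(b^2/2)^m$. By compactness, it dominates a fixed multiple of a rotation invariant probability. Rotation invariant laws are preserved by $K$ and annihilate $\chi$. Hence $|K^j\chi|\le(1-c)^{\lfloor j/2m\rfloor}$, and averaging over the number of jumps finishes the proof. \fine

Let $G(|\xi||x|)$ be the spherical mean in $\xi$ of $1-e^{i\xi\cdot x}$. Thus $G(r)=1-\cos r$ for $d=1$, and $G(r)=1-\sin r/r$ for $d=3$. One has $0\le G(r)\le2r^\g$ for all $\g\in[0,2]$, and $G(r)\ge r^2/7$ on $[0,1]$. Define
\[
Z_T(r)=\sum_{\pi\in\CT_T}G(r\beta_\pi),\qquad g_T(r)=EZ_T(r),\qquad
\Phi(y)=\min_{0\le\g\le2}\big(\g y+S(\g)\big).
\]
The minimizer $\bar\g(y)$ is unique, nonincreasing and Lipschitz, and $\Phi'=\bar\g$. Moreover $\bar\g(z(\g))=\g$ and $\Phi(z(\g))=I(\g)$ for $\g\in[0,2]$, while $\bar\g(y)=2$ for $y\le z(2)$. By ($F_2$),
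\begin{equation}\label{gup}
g_T(e^{Ty})\le2e^{T\Phi(y)}\qquad(y\in\RE).
\end{equation}
The next lemma is a form of Biggins' local limit theorem \cite{Big}. We prove it because we need uniformity up to the index $2$.

\begin{lemma}\label{L3}
Fix $x>0$. As $T\to\infty$, uniformly over those $y$ for which $\g=\bar\g(y)\in J$,
\[
g_T(e^{Ty})\ge cT^{-1/2}e^{T\Phi(y)},\qquad
E\Big|\frac{Z_T(xe^{Ty})}{g_T(e^{Ty})}-x^\g W_\g\Big|\to0 .
\]
\end{lemma}

{\it Proof.} Put $\tilde G(u)=G(e^u)e^{-\g u}$ and $h_t(u)=E_\g\tilde G(u+\zeta_t)$, so that $g_t(r)=r^\g e^{tS(\g)}h_t(\log r)$. We have
\[
\|\tilde G\|_\infty\le2,\qquad\|\tilde G\|_1\le\frac C{2-\g},\qquad \tilde G(u)\ge\tfrac17e^{(2-\g)u}\quad(u\le0).
\]

A jump of $\zeta$ has characteristic function $(1+S(\g+i\eta))/(1+S(\g))$. Its modulus is less than one for $\eta\ne0$, and is $O(|\eta|^{-1/2})$ by the explicit formulae. Apart from the event of fewer than three jumps, whose probability is $O(e^{-ct})$, $\zeta_t$ thus has a density $p_t$ with integrable Fourier transform. Fourier inversion gives the local central limit theorem: $\sqrt t\,p_t(-tz(\g)+\sqrt t\,\cdot)$ tends to the centred normal density of variance $S''(\g)$, in the sup norm and in $L^1$, uniformly in $\g$.

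Let $\ell=\min\{\sqrt T,1/(2-\g)\}$. The variable $Ty+\zeta_T$ is centred if $\g<2$, and has nonpositive mean if $\g=2$. Integrating over $[-\ell,0]$ in the first case and over $(-\infty,0]$ in the second, we get
\[
h_T(Ty)\ge c\,\ell/\sqrt T .
\]
This proves the first assertion.

Take $L=T^{1/4}$. For $|u|\le T^{1/3}$, the function $p_{T-L}(\cdot-u)-p_T$ is $o(T^{-1/2})$ in the sup norm and $o(1)$ in $L^1$. The bounds on $\tilde G$ then give $h_{T-L}(Ty+u)-h_T(Ty)=o(\ell/\sqrt T)$. Therefore $h_{T-L}(Ty+u)/h_T(Ty)\to1$ uniformly. Now
\[
\frac{E(Z_T(xe^{Ty})|\CF_L)}{g_T(e^{Ty})}=x^\g\sum_{\pi\in\CT_L}e^{-LS(\g)}\beta_\pi^\g\,
\frac{h_{T-L}(Ty+\log(x\beta_\pi))}{h_T(Ty)} .
\]
The terms with $|\log(x\beta_\pi)|>T^{1/3}$ have total mean at most $C\sqrt T\,P_\g(|\zeta_L+\log x|>T^{1/3})$, which tends to zero by Chernoff's bound. So the right--hand side is $x^\g W_\g+o(1)$ in $L^1$. Finally, by Lemma \ref{L1} with $\lambda=S(\g)$, removing the conditioning costs at most $C\sqrt Te^{-cL}$ in $L^1$. \fine

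The following proposition turns information of merely exponential precision into convergence in law.

\begin{proposition}\label{P}
Let $T=T_n\to\infty$. Let $\mu=\mu_n$ be probabilities on $\RE^d$, and set $Y(x)=T^{-1}\log|x|$. Suppose that
\begin{align}
|1-\hat\mu(\xi)|&\le e^{o(T)}\max_{\g\in J}|\xi|^\g e^{-TS(\g)}\qquad\text{uniformly in }\xi,\label{Ha}\\
\int e^{T\Phi(Y)}\,d\mu&\ge e^{-o(T)} .\label{Hb}
\end{align}
Let $f_T$ be the solution at time $T$ with initial datum $\mu$. Then there are $a_n=e^{o(T)}$ and probabilities $\rho_n$ on $J$ such that $D(f_T[a_n,0],F_{\rho_n})\to0$.
\end{proposition}

{\it Proof.} Put $\psi=1-\hat\mu$, and let $\bar\psi$ be its spherical mean. Take a grid of mesh at most $1/T$ in $[\min J,\max J]$ that contains both endpoints. By (\ref{Ha}),
\begin{equation}\label{grid}
|\psi(\xi)|+|\bar\psi(\xi)|\le e^{o(T)}\sum_{\g\in\mathrm{grid}}|\xi|^\g e^{-TS(\g)} .
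\end{equation}

\emph{Localization of the index.} Let $\Phi_J(y)=\min_{\g\in J}(\g y+S(\g))$. The truncation inequality for characteristic functions and (\ref{Ha}) give $\mu(Y>y)\le e^{o(T)-T\Phi_J(y)}$. For $\eta>0$, consider the closed set
\[
B_\eta=\{y:\mathrm{dist}(\bar\g(y),J)\ge\eta\}.
\]
On it, $\Phi_J(y)-\Phi(y)\ge c(1+|y|)$. For bounded $y$ this follows from uniqueness of the minimizer, and for large $|y|$ from comparison of the slopes. Summing over intervals of length $1/T$, we obtain
\begin{equation}\label{loc}
\int_{\{Y\in B_\eta\}}e^{T\Phi(Y)}\,d\mu\le e^{-cT}.
\end{equation}

\emph{Choice of the scale.} The function $M(a)=\int g_T(|x|/a)\,\mu(dx)$ is continuous. It equals $P_T\bar\psi(\xi)$ for $|\xi|=1/a$. By (\ref{grid}), $M(a)\le e^{o(T)}a^{-\min J}$ for $a\ge1$.

If $\eta$ and $\eps$ are small and $y\notin B_\eta$, then $\bar\g(y+\eps)$ stays in a compact subset of $\CA$, and $\Phi(y+\eps)\ge\Phi(y)+c\eps$. So (\ref{Hb}), (\ref{loc}) and Lemma \ref{L3} give $M(e^{-\eps T})\to\infty$. The largest root $a_n$ of $M(a)=1$ is therefore $e^{o(T)}$. Dilation by $a_n$ preserves (\ref{Ha}), hence (\ref{grid}) and (\ref{loc}). We may thus assume $M(1)=1$.

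\emph{Passage to the limit.} Now $g_T(|x|)\mu(dx)$ is a probability. Let $\rho_n$ be its image under the map sending $x$ to a point of $J$ nearest to $\bar\g(Y(x))$. Fix $\xi\ne0$. By (\ref{gup}) and (\ref{loc}), the sets $B_\eta$ are negligible. Outside them we apply Lemma \ref{L3}, and then let $\eta\to0$, using the continuity in ($F_3$). This gives, in $L^1$,
\[
Z_T\bar\psi(\xi)=\int Z_T(|\xi||x|)\,\mu(dx)=\int|\xi|^\g W_\g\,\rho_n(d\g)+o(1).
\]

Split $\psi-\bar\psi$ by radial weights proportional to the terms of (\ref{grid}). Each piece has zero spherical means, so Lemma \ref{L2} yields $E|Z_T(\psi-\bar\psi)|\le e^{o(T)-cT}$. By (\ref{grid}) and (\ref{gap}), the same bound holds for $E\sum_\pi|\psi(\xi_\pi)|^q$. Since $|1-\psi|\le1$ and $\mathrm{Re}\,\psi\ge0$,
\[
\Big|\prod_\pi(1-\psi(\xi_\pi))-e^{-Z_T\psi}\Big|\le\sum_\pi|\psi(\xi_\pi)|^2\le2\sum_\pi|\psi(\xi_\pi)|^q .
\]
By ($F_1$), $\hat f_T(\xi)-\hat F_{\rho_n}(\xi)\to0$. Dominated convergence completes the proof. \fine

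\section{Estimates for the particle system}\label{s4}

Write $m_\g(t)=N^{-1}\sum_i|V_i(t)|^\g$. The lemmas below concern arbitrary sequences of deterministic initial configurations, and times $t\le C\log N$.

Given the collision history, the dynamics is linear:
\begin{equation}\label{paths}
V_i(t)=\sum_\pi M_\pi V_{j(\pi)}(0).
\end{equation}
The sum runs over the backward paths issuing from particle $i$ at time $t$. At each collision, a path either stays on its particle and collects a factor $A$, or moves to the partner and collects a factor $\pm B$. It ends on particle $j(\pi)$. Each path meets independent collisions at rate one. Consequently, formula ($F_2$) remains valid for these paths, with $|M_\pi\omega|$ in place of $\beta_\pi$.

The first lemma is classical \cite{GM}.

\begin{lemma}\label{L4}
Let $f_t$ be the solution with initial datum $\mu^N_0$. For $|g|\le1$,
\[
E\Big|\int g\,d(\mu^N_t-f_t)\Big|^2\le Ce^{2t}/N .
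\]
\end{lemma}

{\it Proof.} Explore backwards from two distinct particles chosen at random. The number $n$ of particles reached is dominated by a Yule process, so $En^2\le Ce^{2t}$. Compare with two independent trees whose leaves are sampled independently from $\mu_0^N$. Collisions between two particles already reached occur at rate $O(n^2/N)$, and the branching rates differ by $O(n^2/N)$. Sampling without replacement costs $O(n^2/N)$ as well. The law of the two velocities is thus within $Ce^{2t}/N$ of $f_t\otimes f_t$ in total variation. \fine

\begin{lemma}\label{L5}
Let $0<\g\le2$. In {\rm(M)}, if $\g>1$, assume that the total momentum is zero. Then, uniformly in $\g$,
\[
E\,m_\g(t)\le N^{o(1)}e^{tS(\g)}m_\g(0).
\]
\end{lemma}

{\it Proof.} For $\g\le1$ use subadditivity, and in (K) use Jensen's inequality for the random signs. In both cases the outgoing velocities satisfy
\[
E(|v'|^\g+|w'|^\g)\le(1+S(\g))(|v|^\g+|w|^\g),
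\]
which gives the claim.

In the remaining case, relabel the particles at random and let $L\le\sqrt{\log N}$. Let $n$ be the number of backward paths from particle $1$ at time $L$. A collision replaces the path counts of two particles by their sum, whence $En^4\le e^{15L}$. Let $\mathcal E$ be the event that the paths do not form a tree or that $n^2>N$. As in Lemma \ref{L4}, $P(\mathcal E)\le Ce^{2L}/N$. Since $\|M_\pi\|\le1$, for large $N$,
\[
E(|V_1(L)|^\g;\mathcal E)\le m_\g(0)E(n^2;\mathcal E)\le Ce^{9L}N^{-1/2}m_\g(0)\le e^{LS(\g)}m_\g(0).
\]

Outside $\mathcal E$, the velocities in (\ref{paths}) are a sample without replacement. Its law has density at most $2$ with respect to that of an independent sample, whose terms are centred. For independent centred vectors, $E|\sum X_j|^\g\le2\sum E|X_j|^\g$; this follows from \cite{vBE} by averaging over projections. So the contribution of $\mathcal E^c$ is at most $4e^{LS(\g)}m_\g(0)$. Altogether, $Em_\g(L)\le5e^{LS(\g)}m_\g(0)$. Momentum is conserved, and we iterate this bound $O(\sqrt{\log N})$ times. \fine

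Lower bounds are harder, because the terms of (\ref{paths}) may cancel. We follow particles that are much faster than their partners.

\begin{lemma}\label{L6}
Let $\g$ range in a compact subset of $\CA$, and let $z=z(\g)$ and $\eps>0$. Suppose that $n\ge1$ particles have initial speed at least $r>0$. Let $h(u)$ be the fraction of particles whose speed at time $u$ exceeds $N^{-3\eps}re^{-zu}$, and assume that $\int_0^th(u)\,du\to0$ in probability. Then there are a random set $\mathcal M$ of particles and numbers $\lambda_i$, $i\in\mathcal M$, such that
\[
|V_i(t)|\ge\lambda_i/2,\qquad N^{-\eps}\le\frac{\lambda_i}{re^{-zt}}\le N^{\eps},\qquad
\frac{n\,r^\g e^{tS(\g)}}{\sum_{i\in\mathcal M}\lambda_i^\g}=O_P(1).
\]
\end{lemma}

{\it Proof.} Give the $n$ particles a mark of value $r$. A collision of a marked particle at time $u$ is \emph{good} if the partner has speed at most $N^{-3\eps}re^{-zu}$. At a good collision, a mark of value $\lambda$ on a particle of velocity $v$ is replaced by two marks on the outgoing particles. Their values are $\lambda|Av|/|v|$ and $\lambda|Bv|/|v|$. A mark is erased in three cases: at a collision that is not good; when its value leaves $[N^{-\eps}re^{-zu},N^{\eps}re^{-zu}]$; and when its generation exceeds $(\log N)^2$.

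By induction, a mark of generation $j$ and value $\lambda$ sits on a particle of speed at least $(1-jN^{-2\eps})\lambda\ge\lambda/2$. Marked particles are therefore counted in $h$, and the partner in a good collision is unmarked. So distinct marks have good collisions on distinct clocks, each at a rate in $[1-2h(u),1]$.

Give each mark an auxiliary clock that brings this rate up to one. When it rings, split the mark with fresh randomness and erase both children. Let all erased individuals continue to branch freely. We obtain $n$ independent copies of the tree of Section 1, which contain the marks. Let $\bar W$ be the average of their martingales $W_\g(\cdot)$, and let $\mathcal M$ be the set of particles marked at time $t$. Then $\sum_{\mathcal M}\lambda_i^\g/(nr^\g e^{tS(\g)})$ equals $\bar W(t)$ minus the part carried by descendants of erased marks.

By ($F_2$) and Doob's inequality, the part lost through the restrictions on value and generation has mean $O(1/\log N)$. Other erasures occur at rate at most $4h(u)$ per mark. Until $\int_0^uh$ reaches a level $\eta$, they cause a mean loss of at most $C\eta\,E\sup_u\bar W(u)\le C\eta$. The total loss thus tends to zero in probability.

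Finally, Jensen's inequality gives $Ee^{-x\bar W(t)}\le Ee^{-xW_\g}$ for $x>0$. By ($F_3$), $1/\bar W(t)=O_P(1)$. \fine

\begin{lemma}\label{L7}
Assume $\g_*>2$ and $m_2(0)>0$. In {\rm(M)}, assume that the total momentum is zero. Then
\[
m_2(0)e^{tS(2)}/m_2(t)=O_P(1).
\]
Moreover, if $0<\eta\le1$ and $2+\eta<\g_*$,
\[
E\,m_{2+\eta}(t)\le C\Big[m_{2+\eta}(0)e^{tS(2+\eta)}+\big(m_2(0)e^{tS(2)}\big)^{1+\eta/2}\Big].
\]
\end{lemma}

{\it Proof.} Put $q=1+\eta/2$. Let $S_N=S(2)$ in (K) and $S_N=NS(2)/(N-1)$ in (M), so that $e^{tS_N}\sim e^{tS(2)}$. Define
\[
Y_t=\frac{m_2(t)}{m_2(0)e^{tS_N}},\qquad R_t=\frac{N^{1-q}\,m_{2q}(t)}{(m_2(0)e^{tS_N})^q}.
\]
Then $R_0\le1$. A collision changes the mean energy of a pair by $S(2)(|v|^2+|w|^2)$ in (K), and by $S(2)|v-w|^2$ in (M). Hence $Y$ is a martingale. A collision never increases the energy, and lowers it by at most $|v|^2+|w|^2$. As in Lemma \ref{L1},
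\[
E|Y_t-Y_L|^q\le C\int_L^tER_u\,du .
\]

Next, use
\[
|x+y|^{2q}\le|x|^{2q}+|y|^{2q}+C(|x|^{2q-1}|y|+|x||y|^{2q-1})
\]
and $m_{2q-1}m_1\le m_2^q$. They give
\[
\frac d{dt}ER_t\le-\kappa\,ER_t+CN^{1-q}EY_t^q,\qquad\kappa=qS_N-S(2q)\ge c .
\]
Since $tN^{1-q}\to0$, the two differential and integral inequalities imply that $\sup_{u\le t}EY_u^q\le C$ and $ER_t\le R_0e^{-\kappa t}+CN^{1-q}$. This is the second assertion. They also give
\begin{equation}\label{Ymart}
E|Y_t-Y_L|^q\le CR_0e^{-\kappa L}+o(1).
\end{equation}

For the first assertion, pass to a subsequence. If $R_0\to0$, then $Y_t\to1$ by (\ref{Ymart}). If $R_0\ge c$, some particle has initial speed $r$ with $r^2\ge cNm_2(0)$. Apply Lemma \ref{L6} up to time $L=\min\{t,\sqrt{\log N}\}$, with $\g=2$, $n=1$ and $\eps=1/12$. Its hypothesis holds, since the energy bound gives $h\le N^{-1/2+o(1)}$. We obtain $1/Y_L=O_P(1)$, while $Y_t-Y_L\to0$ by (\ref{Ymart}). \fine

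\section{Appendix}

The plan for Theorem \ref{T1} is as follows. The lemmas of Section \ref{s4} describe the configuration at a time $t-T$, up to factors $N^{o(1)}$. During the last interval, of length $T$, the kinetic equation is valid, and Proposition \ref{P} identifies the shape.

\medskip\noindent
{\bf Proof of Theorem \ref{T1}.} It suffices to argue along subsequences. Dilate so that $\sigma=1$, and set
\[
T=\min\{t/2,\tfrac14\log N\},\qquad t_1=t-T .
\]
The formula for $\sigma_k$ gives
\begin{equation}\label{rk}
\begin{aligned}
&k\,e^{tI(\g_k)}=N\ \text{ and }\ r_k=\sigma_ke^{tz(\g_k)}&&\text{if }0<\g_k<2,\\
&r_k\le\sigma_ke^{tz(2)}&&\text{if }\g_k=2 .
\end{aligned}
\end{equation}

\emph{Step 1. Decomposition into classes.} For each power of two $j\le N$, let the \emph{class} $j$ consist of the particles with initial ranks in $[j,2j)$. There are $H=O(\log N)$ classes. Let $\mathcal P$ be the set of those with $\g_j\in J$. Along a subsequence, one of the following holds.

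(A) Some $k\in\mathcal P$ has $\g_k<2$ and $\sigma_k\ge N^{-o(1)}$.

(B) For a fixed $\eps>0$, every $j\in\mathcal P$ with $\g_j<2$ has $\sigma_j\le N^{-\eps}$.

In case (B), these $j$ satisfy $\Pi_j\le\sigma_j^{\g_j}\le N^{-\eps\min J}$. We remove them from $\mathcal P$ and decrease $\delta$. We then let $k$ be any rank with $\sigma_k=1$.

In both cases, every class outside $\mathcal P$ has $\Pi_j\le N^{-\delta}$. On the other hand, for $j\le k$ one has $\Pi_j\ge(j/k)\Pi_k\ge(j/k)\sigma_k^2$. Hence, for large $N$,
\begin{equation}\label{ranks}
\text{all ranks in $[k/2,k]$ lie in classes of }\mathcal P .
\end{equation}

Assign to each class an exponent $s_j\in(0,2]$. For $j\in\mathcal P$ take $s_j=\g_j$. Otherwise, take $s_j$ at which the expression defining $\Pi_j$ is at most $2N^{-\delta}$. Let $x^{(j)}$ be the initial configuration with all velocities outside class $j$ set to zero. In (M), if $s_j>1$, subtract from $x^{(j)}$ its mean over the $N$ particles. Let $u_N$ be the sum of the subtracted means.

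Let $V^{(j)}$ evolve from $x^{(j)}$ with the same collision history as $V$. By linearity, $V_i=u_N+\sum_jV_i^{(j)}$. Lemma \ref{L5} gives, for $u\le t$,
\begin{equation}\label{class}
E\,\frac1N\sum_i|V^{(j)}_i(u)|^{s_j}\le N^{o(1)}e^{-(t-u)S(s_j)},
\end{equation}
with an additional factor $N^{-\delta}$ if $j\notin\mathcal P$.

By Markov's inequality, the classes outside $\mathcal P$ contribute at most $HN^{-\delta/4}$ to all but $o_P(N)$ of the velocities at time $t$. This is negligible at scales $N^{o(1)}$. It is therefore enough to prove the theorem for the particle system
\[
U=\sum_{j\in\mathcal P}V^{(j)} .
\]
Let $\mu$ be the empirical measure of $U(t_1)$, symmetrized in (K). By Lemma \ref{L4}, applied conditionally at time $t_1$, and by ($F_1$), it remains to check (\ref{Ha}) and (\ref{Hb}) with probability tending to one.

\emph{Step 2. Proof of {\rm(\ref{Ha})}.} Put $y_j=\xi\cdot V_i^{(j)}(t_1)$ for $j\in\mathcal P$. In (M), let $y'$ be the sum of the $y_j$ with $s_j\le1$, and $y''$ the sum of the others. The average of $y''$ over $i$ is zero, and
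\[
|1-e^{i(y'+y'')}+iy''|\le\min\{2,|y'|\}+2\min\{|y''|,|y''|^2\}\le CH^2\sum_j|y_j|^{s_j}.
\]
In (K), the same bound holds for $1-\cos\sum_jy_j$. Average over the particles. Then (\ref{class}) and Markov's inequality give (\ref{Ha}).

\emph{Step 3. Proof of {\rm(\ref{Hb})} in case {\rm(A)}.} Put $\g=\g_k$ and $z=z(\g)$. Convexity gives
\[
s_jz+S(s_j)\ge I(\g)\ge I(\max J)>0 .
\]
The means subtracted from the classes of $\mathcal P$ add up to a vector of length at most
\[
H\max_{j\in\mathcal P}e^{-tS(s_j)/s_j}\le He^{tz-tI(\g)/2}.
\]
By (\ref{rk}), this is $o(r_k)$. So, by (\ref{ranks}), at least $k/2$ particles have $|U_i(0)|\ge r:=r_k/2$.

We apply Lemma \ref{L6} to $U$ up to time $t_1$. Its threshold at time $u$ is $N^{-3\eps-o(1)}e^{z(t-u)}$. By (\ref{class}), for $u\le t_1$,
\[
Eh(u)\le N^{6\eps+o(1)}\max_{j\in\mathcal P}e^{-(t-u)(s_jz+S(s_j))}\le N^{6\eps+o(1)}e^{-TI(\g)} .
\]
So its hypothesis holds for all small $\eps$. With probability tending to one, the set $\mathcal M$ has at least
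\[
N^{-3\eps}k\,e^{t_1I(\g)}=N^{1-3\eps}e^{-TI(\g)}
\]
elements, and their speeds are at least $N^{-\eps-o(1)}e^{Tz}$. The function $\Phi$ is nondecreasing and $2$--Lipschitz, and $\Phi(z)=I(\g)$. Thus the integral in (\ref{Hb}) is at least $N^{-5\eps-o(1)}$. Since $\eps$ is arbitrarily small, (\ref{Hb}) follows.

\emph{Step 4. Proof of {\rm(\ref{Hb})} in case {\rm(B)}.} All classes of $\mathcal P$ now have $s_j=2$. Put $z=z(2)$, and let $m_\g$ refer to $U$.

In (M), setting some velocities to zero leaves $0$ a median of each coordinate. A mean differs from a median by at most one standard deviation. So centring reduces the second moment by at most a factor $2$. In both models, (\ref{ranks}) and (\ref{rk}) then give
\[
c\le m_2(0)e^{tS(2)}\le H,\qquad m_{2+\eta}(0)\le CHe^{-tS(2)+\eta tz}.
\]
We have $S(2+\eta)=S(2)-\eta z+O(\eta^2)$, and $-S(2)/2<z$ because $I(2)>0$. Lemma \ref{L7} yields
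\[
e^{-TS(2)}/m_2(t_1)=O_P(1),\qquad E\,m_{2+\eta}(t_1)\le N^{C\eta^2+o(1)}e^{-TS(2)+\eta Tz}.
\]

Fix $\eps>0$ and take $\eta$ small compared with $\eps$. The speeds above $e^{T(z+\eps)}$ then contribute only $o_P(e^{-TS(2)})$ to $m_2(t_1)$. For $y\le z+\eps$ one has $\Phi(y)\ge2y+S(2)-2\eps$. The integral in (\ref{Hb}) is therefore at least $e^{-3\eps T}$, with probability tending to one. \fine

\noindent
{\bf Proof of Theorem \ref{T3}.} For (a), apply Theorem \ref{T1} with $J=\{\g^\circ(\tau)\}$. Indeed, $\Pi_k=0$ for $k\ge2$, and $\sigma=\sigma_1=N^\lambda$.

For (b), condition on the initial velocities. The translation to the median in (M) is bounded in probability and does not affect what follows. Write $k=N^{1-x}$ and $x_*=\min\{1,\tau I(\g_0)\}$. Binomial estimates show that, with probability tending to one, $r_k\le N^{x/\g_0+o(1)}$ for all $k$, with equality for $k=\lceil N^{1-x_*}\rceil$.

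For this last rank, $\g_k\to\g$ and $\sigma_k=N^{\lambda+o(1)}$. For any rank, evaluating the infimum at $\g\ge\g_0$ gives $\sigma_k\le N^{\lambda+o(1)}$. Hence $\sigma=N^{\lambda+o(1)}$, and
\[
\Pi_k\le N^{\chi(x)+o(1)},\qquad\chi(x)=-x+\tau\Phi(y(x)),\qquad y(x)=\frac{x/\g_0-\lambda}\tau .
\]
By the definition of $\lambda$, $y(x_*)=z(\g)$ if $\g<2$, and $y(x_*)\le z(2)$ if $\g=2$. In either case $\bar\g(y(x_*))=\g$ and $\chi(x_*)=0$. The derivative $\chi'(x)=\bar\g(y(x))/\g_0-1$ is positive on $[0,x_*)$ and negative on $(x_*,1]$. So $\chi<0$ away from $x_*$.

Since $\g_k=\g^\circ(\tau/x)$ is continuous in $x$, Theorem \ref{T1} applies to every compact neighbourhood $J$ of $\g$ in $\CA$. Let $J$ shrink to $\{\g\}$ and use ($F_3$). \fine

\noindent
{\bf Proof of Theorem \ref{T2}.} (a) A nontrivial configuration a.s.\ remains nontrivial. By the Markov property, it suffices to consider $t=\tau_2\log N$ and an arbitrary sequence of nontrivial configurations. Then $\sigma>0$ and $\g_k=2$ for all $k$. So Theorem \ref{T1} applies with $J=\{2\}$.

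For $1<\tau<\tau_2$, Theorem \ref{T3}(a) gives a limit of infinite energy. By the convergence of types, no other choice of $a$ and $u$ can give $F_2$. This proves optimality.

(b) Again we may take $t=(\tau_2+\delta)\log N$, and zero momentum in (M). Put
\[
Q(t)=m_{2+\eta}(t)/m_2(t)^{1+\eta/2}.
\]
One always has $Q(0)\le N^{\eta/2}$. Moreover,
\[
(1+\eta/2)S(2)-S(2+\eta)=\eta I(2)/2+O(\eta^2).
\]
For small $\eta$, Lemma \ref{L7} therefore gives $Q(t)=O_P(1)$. Thus the laws $\tilde\mu^N_t$ are tight, and their limit points inherit the normalization. By (a) and the convergence of types, the only limit point is $\tilde F_2$.

(c) For bounded $t_N$, the claim follows from Lemma \ref{L4} and the continuity of $f_t$ in its initial datum. Lemma \ref{L7} supplies the uniform integrability needed for the normalization.

Let $t=t_N\to\infty$. We show that $\tilde\mu^N_t\to\tilde F_2$. By (b), we may assume $t\le(\tau_2+1)\log N$. Centre the configuration in (M), and put $T=\min\{t/2,\sqrt{\log N}\}$. For small $\eta$ we have $Q(0)=O_P(1)$, so Lemma \ref{L7} gives $Q(t-T)+Q(t)=O_P(1)$.

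Dilate the empirical measure at time $t-T$ so that its energy is $e^{-TS(2)}$, and symmetrize it in (K). Then (\ref{Ha}) holds with $J=\{2\}$. Since $-S(2)/2<z(2)$ and $Q(t-T)=O_P(1)$, half of the energy is carried by speeds below $e^{Tz(2)}$, with probability tending to one. This gives (\ref{Hb}). Proposition \ref{P}, Lemma \ref{L4} and the argument of (b) yield $\tilde\mu^N_t\to\tilde F_2$.

Finally, choose $N=N(t)$ so large that $\tilde\mu^N_t$ is close to $\tilde f_t$. What we have just proved shows that $\tilde f_t\to\tilde F_2$ as $t\to\infty$, and (c) follows. \fine

\noindent
{\bf Proof of Theorem \ref{T4}.} Change the sign of one initial velocity, and replace $\theta$ by $-\theta$ in all collisions of that particle. This changes only the sign of its velocity at later times. So the law of $(|V_i(t)|)_i$ depends only on the initial speeds. Moreover, $\mu^N_t$ is asymptotically symmetric, by ($F_1$) and Lemma \ref{L4} applied to a final interval of length $\min\{t,\log\log N\}$. We may thus assume that $\phi_0$ is real.

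Write (\ref{paths}) as $V_i(t)=\sum_jM_{ij}V_j(0)$, and put $y_j=\xi_1M_{1j}+\xi_2M_{2j}$. Then
\[
Ee^{i(\xi_1V_1(t)+\xi_2V_2(t))}=E\prod_j\phi_0(y_j).
\]
By exchangeability, it is enough to show that, in probability,
\begin{equation}\label{goal}
\max_j|y_j|\to0,\qquad\sum_j|y_j|^\a-\vartheta_N(|\xi_1|^\a+|\xi_2|^\a)\to0 .
\end{equation}

Consider the paths from one particle. Since $|A|^\a+|B|^\a=1$, their \emph{masses} $|M_\pi|^\a$ add up to one. By ($F_2$), minus the logarithm of the mass of a path chosen according to mass has the law of $\Lambda_t$.

Two distinct paths separate at some collision, where one collects $A$ and the other $\pm B$. Condition on the collision graph and on all $|A|$ and $|B|$. The signs remain independent and uniform, so the $M_\pi$ are conditionally orthogonal. Hence $E\sum_jM_{ij}^2=e^{tS(2)}\to0$, which is the first half of (\ref{goal}). Also, for any family $\mathcal G$ of paths determined by the conditioning, Jensen's inequality gives
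\begin{equation}\label{orth}
E\sum_j\Big|\sum_{\pi\in\mathcal G,\,j(\pi)=j}M_\pi\Big|^\a\le E\sum_{\pi\in\mathcal G}|M_\pi|^\a .
\end{equation}

Put $K=(\log N)^2$. Call a path \emph{light} if its mass is at most $1/(KN)$, and \emph{heavy} if it is at least $K/N$. By H\"older's inequality and orthogonality, the left--hand side of (\ref{orth}) for the light paths is at most
\[
N^{1-\a/2}\big((KN)^{-(2-\a)/\a}\big)^{\a/2}=K^{-(1-\a/2)}\to0 .
\]
The paths that are neither light nor heavy have mean total mass at most $P(|\Lambda_t-\log N|\le\log K)$. This tends to zero, by Chebyshev's inequality if $t\le\log N/(2\mathfrak m)$, and by the central limit theorem otherwise. If $t\ge2\log N/\mathfrak m$, then $\vartheta_N$ and the mean heavy mass tend to zero too, and (\ref{goal}) follows. So let $t=O(\log N)$.

At any backward time, at most $2N/K$ initial segments of paths from particles $1$ and $2$ are heavy. Call a heavy path \emph{clean} if none of its collision partners carries a heavy segment at the time of the collision. The heavy paths that are not clean have mean total mass $O(t/K)\to0$. Clean paths end on distinct particles. Therefore, by (\ref{orth}),
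\[
\sum_j|y_j|^\a=|\xi_1|^\a\Theta_1+|\xi_2|^\a\Theta_2+o_P(1),
\]
where $\Theta_i\le1$ is the heavy mass from particle $i$. Moreover, $E\Theta_i=\vartheta_N+o(1)$.

If $t\le\log N/(2\mathfrak m)$, then $\vartheta_N\to1$ and we are done. Otherwise, note that $E\Theta_i^2$ is the probability that two paths, chosen independently according to mass, are both heavy. They separate after an exponential time of rate $E(2\cos^2\theta\sin^2\theta)=1/4$. Afterwards they can be coupled with independent paths until they take part in a common collision, which has probability at most $t/(N-1)$. The central limit theorem gives $E\Theta_i^2=\vartheta_N^2+o(1)$, and (\ref{goal}) is proved. The last assertion of the theorem is the central limit theorem for $\Lambda$. \fine

\end{document}
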